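\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{corollary}[example]{Corollary}

\newcommand{\Proof}{\noindent{\it Proof: }}
\newcommand{\cqfd}{\hfill$\Box$\bigskip}
\newcommand{\Fq}{\mathcal{F}_q[\mathrm{Mat}_n]}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\detq}{\mathrm{det}_q\,}

\title{Quantum straightening at $q=0$\\ from the Knuth relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Leclerc and Thibon which
identifies quantum straightening at $q=0$ with the Robinson-Schensted
correspondence. Crystal bases are replaced by two congruences, of degrees
$2$ and $3$, and by Nakayama's lemma.
\end{abstract}

\section{Introduction}\label{INT}

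Fix a field $K$ and an alphabet $A=\{1,\ldots,n\}$. The quantum matrix algebra
$\Fq$ of \cite{RTF} is the $K(q)$-algebra presented by the entries of a matrix
$T=(t_{ij})_{i,j\in A}$ and the relations
\begin{align}
t_{ik}\,t_{il} &= q^{-1}\,t_{il}\,t_{ik}\,, \label{R1}\\
t_{ik}\,t_{jk} &= q^{-1}\,t_{jk}\,t_{ik}\,, \label{R2}\\
t_{il}\,t_{jk} &= t_{jk}\,t_{il}\,, \label{R3}\\
t_{ik}\,t_{jl}-t_{jl}\,t_{ik} &= (q^{-1}-q)\,t_{il}\,t_{jk}\,, \label{R4}
\end{align}
where $i<j$ and $k<l$. Its monomials are indexed by pairs of words
$w=i_1\cdots i_m$, $u=j_1\cdots j_m$ of equal length, and we write
$$
[w|u]=t_{i_1j_1}\cdots t_{i_mj_m}\,.
$$
Two subsets $I=\{i_1<\cdots<i_r\}$ and $J=\{j_1<\cdots<j_r\}$ of $A$ determine
the {\it quantum minor}
$$
\detq T_{IJ}=\sum_{v\in S_r}(-q)^{-\ell(v)}\,
[i_1\cdots i_r\,|\,j_{v_1}\cdots j_{v_r}]\,,
$$
where $\ell(v)$ is the number of inversions of $v$.

Our tableaux are semistandard and are drawn with the first row at the bottom.
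If $\sigma$ and $\tau$ are tableaux over $A$ of the same shape, with columns
$I_1,\ldots,I_s$ and $J_1,\ldots,J_s$ from left to right, the {\it quantum
bitableau} $(\sigma|\tau)$ is the product
$\detq T_{I_1J_1}\cdots\detq T_{I_sJ_s}$. These products form a basis of
$\Fq$ \cite{HZ}, and to {\it straighten} an element is to expand it on this
basis. For instance, $R=t_{11}t_{22}$ and $D=t_{11}t_{22}-q^{-1}t_{12}t_{21}$
are quantum bitableaux, of shapes $(2)$ and $(1,1)$, and
$$
[12|12]=R\,,\qquad [12|21]=q\,R-q\,D\,,\qquad [21|21]=q^2R+(1-q^2)\,D\,.
$$
At $q=0$, each of these monomials becomes either a single bitableau or zero.

Leclerc and Thibon discovered that this always happens, and that the outcome is
governed by the Robinson-Schensted correspondence $w\mapsto(P(w),Q(w))$
\cite{Sch,Fu}. Let $\LL$ be the $K[q]$-span of the quantum bitableaux.

\begin{theorem}[{\cite[Theorem 1.1]{LT}}]\label{MAIN}
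For any two words $w$, $u$ of equal length, the monomial $[w|u]$ lies in
$\LL$, and
$$
[w|u]\equiv
\begin{cases}
(P(w)|P(u)) \mod q\LL & \text{if } Q(w)=Q(u),\\
0 \mod q\LL & \text{otherwise.}
\end{cases}
$$
\end{theorem}

Taking the two words equal and using the independence of the bitableaux, one
gets their description of the plactic classes.

\begin{corollary}[\cite{LT}]
$P(w)=P(u)$ if and only if $[w|w]\equiv[u|u] \mod q\LL$.
\end{corollary}

The proof in \cite{LT} continues the work of Date, Jimbo, Miwa \cite{DJM}. It
decomposes $\Fq$ as a $U_q(\mathfrak{gl}_n)$-bimodule and applies Kashiwara's
existence, uniqueness and tensor product theorems for crystal bases
\cite{Ka1,Ka2}. Finer information on bases of quantum tableaux, in terms of
dual canonical bases, was later obtained by Brundan \cite{Br}.

The proof given here uses no representation theory. Its point is to compute
in a different lattice, namely
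$$
\MM=\text{the $K[q]$-span of the monomials } [w|u]\,.
$$
Since $\MM$ is by definition a ring, a congruence modulo $q\MM$ between short
monomials can be applied inside any longer one. Two such congruences suffice:
$[w|u]$ vanishes unless $w$ and $u$ have the same descents, and it is unchanged
when a Knuth move is applied to both words at the same place. Running
Schensted's algorithm on the two words together then gives the theorem modulo
$q\MM$. The equality $\MM=\LL$ comes last, as a consequence.

Several ideas are borrowed. The defining relations are written with an
$R$-matrix, as in \cite{RTF,Ji}. Knuth moves are extracted from a product of
two Hecke generators, as are the star operations of Kazhdan, Lusztig \cite{KL}
(see \cite{Ar}). Telling recording tableaux apart by descents and
simultaneous Knuth moves is the principle of Vogan's generalized
$\tau$-invariant \cite{Vo}, and the factorization of an insertion into
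elementary moves is Knuth's \cite{Kn}. Cubic relations of Knuth type among the
diagonal entries $t_{ii}$ have been studied by Krob, Thibon \cite{KT} and Popov
\cite{Po}. We know of no earlier proof of Theorem~\ref{MAIN} along these lines.

Section~\ref{BIT} recalls a known property of quantum bitableaux, which is also
used in \cite{LT}. In Section~\ref{MOD} we establish the two congruences and
reduce a quantum minor modulo $q\MM$. Section~\ref{INS} deals with Schensted's
algorithm, and Section~\ref{PR} completes the proof.

\section{Quantum bitableaux}\label{BIT}

The next statement is part of the standard basis theorem of Huang, Zhang
\cite{HZ}. It gives no information at $q=0$, and serves only to exclude poles
elsewhere.

\begin{theorem}\label{LAU}
The quantum bitableaux are linearly independent over $K(q)$. If a linear
combination of them belongs to $\MM$, then its coefficients belong to
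$K[q,q^{-1}]$.
\end{theorem}

For completeness we include a proof, which is not referred to later. It adapts
an argument known in the commutative case \cite{BRW,Sw}, and rests on two basic
facts \cite{PW,NYM}:
\begin{description}
\item[{\it (a)}] the ordered monomials
$t^\alpha=t_{11}^{\alpha_{11}}t_{12}^{\alpha_{12}}\cdots t_{nn}^{\alpha_{nn}}$,
$\alpha\in\mathbb{N}^{n\times n}$, form a basis of $\Fq$;
\item[{\it (b)}] $\Delta t_{ij}=\sum_h t_{ih}\otimes t_{hj}$ defines an algebra
homomorphism, and
$\Delta\,\detq T_{IJ}=\sum_{|H|=|I|}\detq T_{IH}\otimes\detq T_{HJ}$.
\end{description}

\Proof Order the matrices $\alpha$ lexicographically, reading them row by row.
Exchanging two adjacent generators in a monomial costs a power of $q$ or, in
the case of (\ref{R4}), an extra term of smaller exponent. By induction, any
monomial of exponent $\alpha$ is therefore a power of $q$ times $t^\alpha$,
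plus a $K[q,q^{-1}]$-combination of the $t^\gamma$ with $\gamma<\alpha$. Order
the basis $t^\alpha\otimes t^\beta$ lexicographically by $(\alpha,\beta)$. Then
in a product the leading exponents add, and the leading coefficients multiply
up to a power of $q$.

By {\it (b)}, the leading term of $\Delta\,\detq T_{IJ}$ is
$t_{i_11}\cdots t_{i_rr}\otimes t_{1j_1}\cdots t_{rj_r}$. Hence that of
$\Delta(\sigma|\tau)$ is a power of $q$ times $t^\alpha\otimes t^\beta$, where
$\alpha_{ih}$ counts the letters $i$ in row $h$ of $\sigma$, and $\beta_{hj}$
the letters $j$ in row $h$ of $\tau$. These numbers determine $\sigma$ and
$\tau$. So if $x$ is a nontrivial combination of bitableaux, $\Delta x$ is
nonzero, and its leading coefficient is a power of $q$ times one of the nonzero
coefficients of $x$. If $x\in\MM[q^{-1}]$, this coefficient lies in
$K[q,q^{-1}]$. Subtracting the corresponding term, we remain in $\MM[q^{-1}]$,
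and we conclude by induction on the number of terms. \cqfd

\section{The algebra $\MM/q\MM$}\label{MOD}

From now on, the sign $\equiv$ alone denotes congruence modulo the two-sided
ideal $q\MM$ of $\MM$. We extend $[w|u]$ bilinearly to $K[q]$-combinations of
words of equal length, and write $O(q^e)$ for such a combination whose
coefficients are divisible by $q^e$.

Define a linear operator $E$ on words of length $2$ by
$$
E(aa)=0\,,\qquad E(ba)=ba-q\,ab\,,\qquad E(ab)=q^2\,ab-q\,ba\qquad(a<b)\,.
$$
On longer words, let $E_h$ act as $E$ on the letters in positions $h$, $h+1$.
The whole section follows from one identity, which restates the defining
relations.

\begin{lemma}\label{SYM}
$[E_hw\,|\,u]=[w\,|\,E_hu]$.
\end{lemma}

\Proof We may assume that $w$ and $u$ have length $2$. Let $i<j$ and $k<l$. If
$w=ii$ or $u=kk$, the identity is trivial or amounts to (\ref{R1}) or
(\ref{R2}). For $(w,u)=(ij,kl)$ and $(ji,lk)$ it amounts to $[ij|lk]=[ji|kl]$,
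which is (\ref{R3}). For $(w,u)=(ij,lk)$ and $(ji,kl)$ it reads
$$
(1-q^2)\,[w|u]=q\,\bigl([ij|kl]-[ji|lk]\bigr)\,,
$$
which is (\ref{R4}), in view of (\ref{R3}). \cqfd

A word $i_1\cdots i_m$ has a {\it descent} at $h$ if $i_h>i_{h+1}$.

\begin{lemma}\label{DES}
If $w$ and $u$ do not have the same descents, then $[w|u]\equiv0$.
\end{lemma}

\Proof Suppose for instance that $w$ has a descent at $h$ and $u$ does not. Then
$E_hw=w+O(q)$ and $E_hu=O(q)$, so that $[w|u]\equiv[E_hw|u]=[w|E_hu]\equiv0$.
\cqfd

Call a word $x=abc$ a {\it peak} if $a\le b>c$. Exactly one Knuth relation
applies to a peak, and it produces the word
$$
x^*=\begin{cases} bac & \text{if } a\le c,\\ acb & \text{if } a>c.\end{cases}
$$
The only descent of $x$ is at $2$, and the only descent of $x^*$ is at $1$.

\begin{lemma}\label{KNU}
For any two peaks $x$ and $y$, we have $[x|y]\equiv[x^*|y^*]$.
\end{lemma}

\Proof Let $x=abc$, and let $\chi$ be $1$ or $0$ according as its argument is
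true or false. If $a\le c$, then $a<b$ and
\begin{align*}
E_1E_2\,x&=E_1(abc-q\,acb)=-q\,bac+O(q^2)\,,\\
E_2E_1\,x^*&=E_2(bac-q\,abc)=-q\,\bigl(abc+\chi(a<c)\,bca\bigr)+O(q^2)\,.
\end{align*}
If $a>c$, then
\begin{align*}
E_1E_2\,x&=E_1(abc-q\,acb)=-q\,\bigl(acb+\chi(a<b)\,bac\bigr)+O(q^2)\,,\\
E_2E_1\,x^*&=E_2(acb-q\,cab)=-q\,abc+O(q^2)\,.
\end{align*}
The words carrying a factor $\chi$ are strictly decreasing when they occur.
Applying these formulas to $x$ and to $y$, we thus have
$$
E_1E_2\,x=-q\,(x^*+z)+O(q^2)\,,\qquad E_2E_1\,y^*=-q\,(y+z')+O(q^2)\,,
$$
where each of $z$, $z'$ is zero or a strictly decreasing word. Now
$[E_1E_2\,x\,|\,y^*]=[x\,|\,E_2E_1\,y^*]$ by Lemma~\ref{SYM}. Dividing this
equality by $-q$ gives $[x^*+z\,|\,y^*]\equiv[x\,|\,y+z']$, and
$[z|y^*]\equiv[x|z']\equiv0$ by Lemma~\ref{DES}. \cqfd

\begin{lemma}\label{MIN}
The minor $\detq T_{IJ}$ lies in $\MM$, and
$\detq T_{IJ}\equiv[i_r\cdots i_1\,|\,j_r\cdots j_1]$.
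\end{lemma}

\Proof Put $N=r(r-1)/2$ and
$$
\omega=\sum_{v\in S_r}(-q)^{N-\ell(v)}\,j_{v_1}\cdots j_{v_r}
=j_r\cdots j_1+O(q)\,.
$$
Grouping its terms in pairs, we see that for any $h$, $\omega$ is a combination
of elements having a factor $ba-q\,ab$, with $a<b$, in positions $h$, $h+1$.
Since $E$ multiplies this factor by $1+q^2$, we have
$E_h\omega=(1+q^2)\,\omega$.

Let $w$ be a word with letters $a<b$ in positions $h$, $h+1$, and let $w'$ be
obtained by exchanging them. Lemma~\ref{SYM} gives
$[w'-q\,w\,|\,\omega]=[E_hw'\,|\,\omega]=(1+q^2)\,[w'|\omega]$, that is,
$[w|\omega]=-q\,[w'|\omega]$. As $N$ such exchanges reverse $i_1\cdots i_r$,
$$
\detq T_{IJ}=(-q)^{-N}\,[i_1\cdots i_r\,|\,\omega]=[i_r\cdots i_1\,|\,\omega]\,,
$$
and both assertions follow. \cqfd

\section{Schensted's algorithm}\label{INS}

We recall how a letter $a$ is inserted into a row $r=r_1\cdots r_p$, that is,
into a weakly increasing word. If $ra$ is a row, $a$ is appended. Otherwise $a$
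takes the place of the leftmost letter $b=r_s$ greater than $a$, giving a row
$r'$, and $b$ is {\it bumped}. The tableau $\tau\leftarrow a$ is obtained by
inserting $a$ into the first row of $\tau$, the bumped letter into the second
row, and so on. Inserting the letters of $w$ from left to right into the empty
tableau yields $P(w)$, and $Q(w)$ records the successive shapes.

Let $\rho(\tau)$ be the word formed by the rows of $\tau$ from top to bottom,
so that the first row comes last.

\begin{theorem}\label{ROW}
If $Q(w)=Q(u)$, then $[w|u]\equiv[\rho(P(w))\,|\,\rho(P(u))]$. Otherwise
$[w|u]\equiv0$.
\end{theorem}

\Proof Consider first one bump, with the above notation. We claim that $ra$ is
transformed into $br'$ by applying $x\mapsto x^*$ in positions $h-1,h,h+1$, for
$h=p,\,p-1,\ldots,2$ in turn. Indeed, for $h>s$ these positions hold the peak
$r_{h-1}\,r_h\,a$, with $r_{h-1}>a$, and the move gives $r_{h-1}\,a\,r_h$. After
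these steps the word is $r'_1\cdots r'_{s-1}\,b\,r'_s\cdots r'_p$. For $h\le s$
the positions hold the peak $r'_{h-1}\,b\,r'_h$, with $r'_{h-1}\le r'_h\le a<b$,
and the move gives $b\,r'_{h-1}\,r'_h$. This proves the claim.

The positions of the moves depend only on $p$, and not on $s$. So if $c$ bumps
$d$ from another row $v$ of the same length $p$, leaving the row $v'$, then
$p-1$ applications of Lemma~\ref{KNU} give
\begin{equation}\label{BUMP}
[ra\,|\,vc]\equiv[br'\,|\,dv']\,.
\end{equation}

Next, let $\sigma$ and $\tau$ be tableaux of the same shape, and let $a$, $c$
be letters. We show by induction on the number of rows that
\begin{equation}\label{STEP}
[\rho(\sigma)a\,|\,\rho(\tau)c]\equiv
\begin{cases}
[\rho(\sigma\leftarrow a)\,|\,\rho(\tau\leftarrow c)]
 & \text{if the two new shapes are equal,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
If neither $a$ nor $c$ bumps a letter from the first row (in particular if the
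tableaux are empty), the new shapes are equal and the two sides are identical.
If exactly one of them does, the new shapes differ, and exactly one of the
words $\rho(\sigma)a$, $\rho(\tau)c$ ends with a descent, so Lemma~\ref{DES}
applies. If both do, let $r$, $v$ be the first rows, and $\bar\sigma$,
$\bar\tau$ the tableaux formed by the other rows. By (\ref{BUMP}),
$$
[\rho(\sigma)a\,|\,\rho(\tau)c]
=[\rho(\bar\sigma)\,|\,\rho(\bar\tau)]\,[ra\,|\,vc]
\equiv[\rho(\bar\sigma)b\,|\,\rho(\bar\tau)d]\,[r'|v']\,,
$$
and the induction hypothesis, applied to the first factor, gives (\ref{STEP}).

Finally, $Q(wa)=Q(uc)$ holds exactly when $Q(w)=Q(u)$ and the tableaux
$P(w)\leftarrow a$, $P(u)\leftarrow c$ have the same shape. Since
$[wa|uc]=[w|u]\,t_{ac}$, the theorem follows from (\ref{STEP}) by induction on
the length of the words. \cqfd

\begin{example}{\rm
The words $1342$ and $2341$ have the same recording tableau, and
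$$
[1342\,|\,2341]\equiv[1324\,|\,2314]\equiv[3124\,|\,2134]\,.
$$
In the second step the two words undergo Knuth moves of different kinds. The
words $2413$ and $1324$ have the same descents but different recording
tableaux. One move reveals the difference:
$$
[2413\,|\,1324]\equiv[2143\,|\,3124]\equiv0\,.
$$
}\end{example}

\section{Proof of Theorem 1.1}\label{PR}

Let $u_\tau$ be the word formed by the columns of $\tau$ from left to right,
each read downwards. It is classical that $P(u_\tau)=\tau$, and that
$Q(u_\tau)$ depends only on the shape of $\tau$. Indeed, suppose that the
columns preceding $c_1<\cdots<c_r$ are in place, and insert $c_r,\ldots,c_1$. A
letter $c_i$ only enters rows $h\le i$, where all the letters of the preceding
columns are $\le c_h\le c_i$. So each insertion pushes the letters of the new
column up by one row, and this column grows box by box to the right of the
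others.

Multiplying the congruences of Lemma~\ref{MIN} and applying Theorem~\ref{ROW},
we find that every quantum bitableau lies in $\MM$, and that
$$
(\sigma|\tau)\equiv[u_\sigma|u_\tau]\equiv[\rho(\sigma)|\rho(\tau)]\,.
$$
Theorem~\ref{ROW} therefore reads
\begin{equation}\label{FIN}
[w|u]\equiv
\begin{cases}
(P(w)|P(u)) \mod q\MM & \text{if } Q(w)=Q(u),\\
0 \mod q\MM & \text{otherwise,}
\end{cases}
\end{equation}
and it only remains to show that $\MM=\LL$.

Let $\LL_m\subset\MM_m$ be the homogeneous components of degree $m$. The
$K[q]$-module $\MM_m$ is finitely generated, and $\MM_m=\LL_m+q\MM_m$ by
(\ref{FIN}). By Nakayama's lemma, there is a polynomial $f\in1+qK[q]$ such that
$f\MM_m\subset\LL_m$. Every element of $\MM_m$ is thus a combination of quantum
bitableaux whose coefficients have no pole at $q=0$. By Theorem~\ref{LAU} these
coefficients are Laurent polynomials, so they are polynomials. Hence
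$\MM=\LL$, and (\ref{FIN}) is Theorem~\ref{MAIN}. \cqfd

The argument gives a little more. By Lemma~\ref{MIN}, an arbitrary product of
quantum minors, standard or not, is congruent modulo $q\LL$ to the monomial
obtained by reading the indices of each minor in decreasing order, so that
Theorem~\ref{MAIN} also computes its straightening at $q=0$. We also obtain a
presentation of the limit algebra.

\begin{corollary}
The lattice $\LL$ is a ring, and $\LL/q\LL$ is the $K$-algebra with generators
$t_{ij}$ and relations
$$
t_{ik}\,t_{jl}=0\ \text{ if exactly one of } i>j,\ k>l \text{ holds},\qquad
[x|y]=[x^*|y^*]\ \text{ for all peaks } x,\,y\,.
$$
\end{corollary}

\Proof These relations hold in $\LL/q\LL=\MM/q\MM$, and they are the only ones
used in the proof of Theorem~\ref{ROW}. The algebra they define is therefore
spanned by the monomials $[\rho(\sigma)|\rho(\tau)]$, with $\sigma$, $\tau$ of
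the same shape, and the images of these monomials form a basis of $\LL/q\LL$.
\cqfd

\end{document}
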